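# A short proof of the Mukhin–Young path formula for snake modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukhin and Young proved that the $q$-character of a snake module of type A or B is a sum over non-overlapping paths, and that the module is thin, special and anti-special. We give a short proof of the full theorem. It rests on a local criterion for a set of monomials to be an irreducible $q$-character, valid in every type, whose proof uses a skew-symmetry of pole orders. The criterion also shows that one hypothesis of the Mukhin–Young criterion can be dropped, as they suspected.

## 1. Introduction

Let $\mathfrak g$ be a simple Lie algebra with Dynkin nodes $I$, and let $q\in\mathbb C^*$ not be a root of unity. Write $L(m_+)$ for the simple $U_q(\widehat{\mathfrak g})$-module with highest monomial $m_+$. A module is *thin* if its $q$-character is multiplicity free. It is *special* (*anti-special*) if its $q$-character has exactly one dominant (anti-dominant) monomial. Snakes, the sets of paths $\mathscr P_{i,k}$ and the monomials $\mathsf m(p)$ are recalled in §4.1.

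**Theorem 1** (Mukhin–Young [MY, Theorem 6.1]). *Let $\mathfrak g$ be of type $A_N$ or $B_N$, let $(i_t,k_t)_{1\le t\le T}$ be a snake, and put $m_+=\prod_t Y_{i_t,k_t}$. Then*
$$\chi_q(L(m_+))=\sum_{(p_1,\dots,p_T)}\ \prod_{t=1}^T\mathsf m(p_t),$$
*where the sum is over non-overlapping tuples with $p_t\in\mathscr P_{i_t,k_t}$. The module $L(m_+)$ is thin, special and anti-special.*

### Previous work

Type A goes back, for Yangians, to Cherednik and to Nazarov–Tarasov [NT]. Hernandez [H] treated minimal affinizations. Theorem 1 implies a conjecture of Kuniba–Ohta–Suzuki [MY, §7].

To my knowledge, the simplest proof of the whole theorem is still the original one. It first establishes a criterion with three hypotheses [MY, Theorem 3.4], using the simple modules and Weyl modules of $U_q(\widehat{\mathfrak{sl}}_2)$. It then verifies the hypotheses through twelve lemmas on paths. The extensions in [BM] and [GLW] follow the same method.

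Two recent papers are related. Naoi [N] realizes snake modules in critical K-theory and obtains a sufficient condition for specialness. Freitas and Mukhin [FrM] study, for quantum toroidal $\mathfrak{gl}_n$, sets of monomials closed under the moves used below, and construct the corresponding modules explicitly.

### What is new

Let $u_{i,a}(m)$ be the exponent of $Y_{i,a}$ in a monomial $m$. For $\xi=(i,a)\in I\times\mathbb C^*$, the *pattern* of $m$ at $\xi$ is
$$(u,u')=\bigl(u_{i,aq_i^{-1}}(m),\ u_{i,aq_i}(m)\bigr),\qquad\text{and we put}\qquad d_\xi(m)=u-u'.$$
Multiplication by the simple $\ell$-root $A_\xi=A_{i,a}$ adds $(1,1)$ to this pattern.

Call a set $\mathcal M$ of monomials **flip-closed** if, whenever $m\in\mathcal M$ and $d_\xi(m)>0$, one of the following holds:

* the pattern of $m$ at $\xi$ is $(1,0)$, and $mA_\xi^{-1}\in\mathcal M$;
* the pattern of $m$ at $\xi$ is $(0,-1)$, and $mA_\xi\in\mathcal M$.

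We call these two mutually inverse moves *flips*. They are the ball-and-box moves of [MY, §3.1].

**Theorem 2.** *Let $\mathfrak g$ be of any type. Let $\mathcal M$ be a finite flip-closed set with exactly one dominant monomial $m_+$. Then $\chi_q(L(m_+))=\sum_{m\in\mathcal M}m$, and $L(m_+)$ is thin, special and anti-special.*

Theorem 2 and the resulting proof of Theorem 1 are the contributions of this paper. The new idea is Lemma 4.

The hypotheses of [MY] require showing that certain monomials do *not* come from paths. This is why [MY] must compare two arbitrary tuples of paths and join them by a controlled sequence of moves. Flip-closedness only asks for one local move on one given tuple. As a result, two lemmas on paths suffice.

Section 5 derives the criterion of [MY] from Theorem 2, in a stronger form. No result of [MY] is used anywhere.

## 2. Conventions and quoted results

Let $C$ be the Cartan matrix and $B_{ij}=r_iC_{ij}$ its symmetrization, with coprime positive integers $r_i$. Put $q_i=q^{r_i}$. Modules are finite-dimensional of type 1, so we work with the quotient $U$ of $U_q(\widehat{\mathfrak g})$ in which the central element is $1$.

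The algebra $U$ has Drinfeld generators $x^\pm_{i,r}$, $k_i^{\pm1}$, $h_{i,p}$. The $k_i$ and $h_{i,p}$ commute, and
$$k_ix^\pm_{j,r}k_i^{-1}=q^{\pm B_{ij}}x^\pm_{j,r},\qquad [h_{i,p},x^\pm_{j,r}]=\pm\frac{[pB_{ij}]_q}{p}\,x^\pm_{j,r+p},\tag{1}$$
$$[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\Phi_{i,r+s}.\tag{2}$$
Here
$$\sum_{r\in\mathbb Z}\Phi_{i,r}z^r=\frac{\phi_i^+(z)-\phi_i^-(z)}{q_i-q_i^{-1}},\qquad \phi_i^\pm(z)=k_i^{\pm1}\exp\Bigl(\pm(q-q^{-1})\sum_{p>0}h_{i,\pm p}z^{\pm p}\Bigr).$$
These relations give the usual decompositions $U=U^-U^0U^+=U^+U^0U^-$.

To a Laurent monomial $m$ in the $Y_{i,a}$, attach the rational functions
$$\gamma_i^m(z)=\prod_a\Bigl(q_i\,\frac{1-aq_i^{-1}z}{1-aq_iz}\Bigr)^{u_{i,a}(m)}.$$
Thus **$d_{(i,a)}(m)$ is the order of the pole of $\gamma_i^m$ at $z=a^{-1}$**, with zeros counted negatively.

For a module $V$, let $V_m$ be the joint generalized eigenspace on which the eigenvalues of $\phi_i^+(z)$ and $\phi_i^-(z)$ are the expansions of $\gamma_i^m$ at $0$ and $\infty$. If $V_m\neq0$, then $m$ is an *$\ell$-weight* of $V$. A monomial is *dominant* (*anti-dominant*) if all its exponents are $\ge0$ ($\le 0$).

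The simple $\ell$-roots are
$$A_{j,b}=Y_{j,bq_j^{-1}}Y_{j,bq_j}\prod_{i\ne j}\ \prod_{s=0}^{-C_{ij}-1}Y^{-1}_{i,\,bq^{C_{ij}+1+2s}},\qquad\text{so that}\qquad \gamma_i^{A_{j,b}}(z)=q^{B_{ij}}\frac{1-q^{-B_{ij}}bz}{1-q^{B_{ij}}bz}.\tag{3}$$
Hence $d_{(i,a)}(A_{j,b})=\delta_{a,\,bq^{B_{ij}}}-\delta_{b,\,aq^{B_{ij}}}$. Since $B$ is symmetric,
$$d_\xi(A_\eta)=-d_\eta(A_\xi),\qquad\text{and in particular}\qquad d_\xi(mA_\xi)=d_\xi(m).\tag{4}$$
This skew-symmetric matrix is familiar from the quiver of Hernandez and Leclerc [HL].

The *height* of $m$ is the sum of the coordinates of its weight in the basis of simple roots. Multiplication by $A_\xi$ raises the height by $1$.

Theorems 1 and 2 use only the following three standard results.

**(F1)** [FR] Every module is the direct sum of its spaces $V_m$. By definition, $\chi_q(V)=\sum_m(\dim V_m)\,m$.

**(F2)** [CP2] For dominant $m_+$, the simple module $L(m_+)$ is finite-dimensional. It equals $U^-v_+$, where $v_+$ spans $L(m_+)_{m_+}$.

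**(F3)** [FM, Theorem 5.1 and Proposition 5.2] For every module $V$ and every $i$, the polynomial $\chi_q(V)$ lies in the ring $\mathcal K_i$ generated by the $Y_{j,a}^{\pm1}$ with $j\neq i$ and the $Y_{i,a}(1+A_{i,aq_i}^{-1})$.

## 3. Proof of the criterion

### 3.1. Operators of definite $\ell$-weight

The following operators are the $\ell$-root operators of Young [Y]; compare [MY, Proposition 3.3]. We construct them directly.

Let $V$ be a module, and let $X_j^\pm\subset\operatorname{End}V$ be the span of the operators $x^\pm_{j,r}$, $r\in\mathbb Z$. By (1), the map $S=\pm[B_{jj}]_q^{-1}\operatorname{ad}h_{j,1}$ on $X_j^\pm$ sends $x^\pm_{j,r}$ to $x^\pm_{j,r+1}$. It is onto, hence invertible. For $\xi=(j,b)$, let $E_\xi\subset X_j^+$ and $F_\xi\subset X_j^-$ be its generalized eigenspaces for the eigenvalue $b$. Then $X_j^+=\bigoplus_bE_{(j,b)}$ and $X_j^-=\bigoplus_bF_{(j,b)}$.

**Lemma 3.**

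(a) *$E_\xi V_m\subset V_{mA_\xi}$ and $F_\xi V_m\subset V_{mA_\xi^{-1}}$.*

(b) *If $\dim V_m=1$ and $[E_\eta,F_\xi]V_m\ne0$, then $\eta=\xi$ and $d_\xi(m)>0$.*

*Proof.* Let $\xi=(j,b)$.

(a) On $X_j^\pm$ we have $\operatorname{ad}h_{i,p}=\pm\frac1p[pB_{ij}]_qS^p$. So $E_\xi$ and $F_\xi$ shift the generalized eigenvalue of $h_{i,p}$ by $\pm\frac1p[pB_{ij}]_qb^p$. They multiply the eigenvalue of $k_i$ by $q^{\pm B_{ij}}$. Exponentiating, they multiply the eigenvalues of $\phi_i^+(z)$ and $\phi_i^-(z)$ by the function in (3) and by its inverse, respectively.

(b) By (2), $\eta=(j,b')$ for some $b'$, and $[Se,f]=[e,Sf]$ for all $e\in X_j^+$, $f\in X_j^-$. So the bracket vanishes between generalized eigenspaces with different eigenvalues. Thus $\eta=\xi$.

Suppose $d_\xi(m)\le0$. Choose a polynomial $P$ with $P(b^{-1})\ne0$ such that $P\gamma_j^m$ is a polynomial. Then $P(z)\bigl(\phi_j^+(z)-\phi_j^-(z)\bigr)$ vanishes on the line $V_m$. By (2), this says that $[e,P(S^{-1})f]V_m=0$ for all $e,f$. Since $P(S^{-1})$ is invertible on $F_\xi$, we get $[E_\xi,F_\xi]V_m=0$, a contradiction. ∎

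### 3.2. The operators act only at poles

Now let $V=L(m_+)$. For $m\ne m_+$,
$$V_m=\sum_\eta F_\eta V_{mA_\eta},\qquad\text{and no nonzero }v\in V_m\text{ is killed by all the }E_\eta.\tag{5}$$
The first statement holds because $V=U^-v_+$. The second holds because otherwise $Uv=U^-U^0v$ would be a proper submodule.

Call a pair $(m,\xi)$ *active* if $F_\xi V_{mA_\xi}\ne0$ or $E_\xi V_m\ne0$. In that case $m$ and $mA_\xi$ are both $\ell$-weights, so $m\ne m_+$.

**Lemma 4.** *Let $H\in\mathbb R$. Suppose that every $\ell$-weight $n$ of $V$ of height $>H$ satisfies $\dim V_n=1$ and $d_\xi(n)\le1$ for all $\xi$. Then $d_\xi(m)=1$ for every active pair $(m,\xi)$ with $m$ of height $\ge H$.*

*Proof.* We use descending induction on the height of $m$. If $(m,\xi)$ is active, then (5) gives an $\eta$ such that $E_\eta F_\xi V_{mA_\xi}\neq0$ or $E_\xi F_\eta V_{mA_\eta}\ne0$. So it suffices to prove, for all $\xi$ and $\eta$, that
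$$E_\eta F_\xi V_{mA_\xi}\ne0\quad\Longrightarrow\quad d_\xi(m)=d_\eta(m)=1.$$
Here $mA_\xi$ and $mA_\eta$ are $\ell$-weights of height $>H$. Therefore
$$d_\xi(m)=d_\xi(mA_\xi)\le1,\qquad d_\eta(m)=d_\eta(mA_\eta)\le1.\tag{6}$$

If $F_\xi E_\eta V_{mA_\xi}=0$, then $[E_\eta,F_\xi]V_{mA_\xi}\neq0$. Lemma 3(b) gives $\eta=\xi$ and $d_\xi(mA_\xi)>0$, and we are done by (6).

If $F_\xi E_\eta V_{mA_\xi}\ne0$, then $(mA_\xi,\eta)$ and $(mA_\eta,\xi)$ are both active. By induction and the skew-symmetry (4),
$$2=d_\eta(mA_\xi)+d_\xi(mA_\eta)=d_\eta(m)+d_\xi(m).$$
Again we are done by (6). ∎

### 3.3. Flip-closed sums

We read the exponents of a monomial along progressions, as finitely supported sequences $(u_{i,bq_i^{2s}})_{s\in\mathbb Z}$. Patterns are pairs of consecutive terms, and $d_\xi>0$ means that the pair is a descent.

In a flip-closed set, the first negative term of such a sequence is therefore part of a pattern $(0,-1)$. The last positive term is part of a pattern $(1,0)$. No term exceeds $1$, since the last such term would begin a forbidden descent.

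**Lemma 5.** *If $\mathcal M$ is finite and flip-closed, then $\sum_{m\in\mathcal M}m\in\mathcal K_i$ for every $i$.*

*Proof.* The flips at the points $(i,a)$, $a\in\mathbb C^*$, partition $\mathcal M$ into classes. Fix a class and an element of maximal height in it. By the remarks above, all its exponents $u_{i,a}$ are $0$ or $1$.

Call a maximal run of $1$'s, together with the $0$ following it, a *block*. Flips inside a block with $k$ ones take it through exactly the states
$$(\underbrace{1,\dots,1}_{k-t},\,0,\,\underbrace{-1,\dots,-1}_{t}),\qquad 0\le t\le k.$$
Every state begins with a term $\ge0$ and ends with a term $\le0$, and the terms outside blocks are $0$. So descents only ever occur inside blocks, and the blocks change independently.

Hence the sum over the class is a monomial in the $Y_{j,a}^{\pm1}$, $j\ne i$, times one factor $W_1$ for each block. Here we write the variables of the block as $Y_s=Y_{i,bq_i^{2s}}$ for $1\le s\le k+1$, put $A_s=A_{i,bq_i^{2s+1}}$, and define
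$$W_s=Y_s\cdots Y_k\,\bigl(1+A_k^{-1}+A_k^{-1}A_{k-1}^{-1}+\dots+A_k^{-1}\cdots A_s^{-1}\bigr).\tag{7}$$
Both $W_{k+1}=1$ and $W_k$ lie in $\mathcal K_i$. For $s<k$,
$$W_s=Y_s(1+A_s^{-1})\,W_{s+1}-(Y_sY_{s+1}A_s^{-1})\,W_{s+2},$$
and $Y_sY_{s+1}A_s^{-1}$ contains no $Y_{i,a}$. So $W_1\in\mathcal K_i$. ∎

### 3.4. Proof of Theorem 2

Let $V=L(m_+)$. Suppose that $D=\chi_q(V)-\sum_{n\in\mathcal M}n$ is nonzero, and let $m$ be a monomial of $D$ of maximal height $H$.

First, $m$ is dominant, by a standard argument from [FM]. By (F3) and Lemma 5, $D\in\mathcal K_i$ for every $i$. The ring $\mathcal K_i$ is spanned by the products $n\prod_a(1+A_{i,aq_i}^{-1})^{u_{i,a}(n)}$, where $n$ is a monomial with all $u_{i,a}(n)\ge0$. Each such product is $n$ plus terms of smaller height. So all $u_{i,a}(m)\ge0$.

The coefficient of $m_+$ in $D$ is zero, so $m\neq m_+$. Hence $m\notin\mathcal M$, and so $V_m\ne0$. By (5), some pair $(m,\xi)$ is active.

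All $\ell$-weights of height $>H$ lie in $\mathcal M$ and have multiplicity one. So Lemma 4 applies and gives $d_\xi(mA_\xi)=d_\xi(m)=1$. Since $mA_\xi\in\mathcal M$, its pattern at $\xi$ is $(1,0)$ or $(0,-1)$. The pattern of $m$ is then $(0,-1)$ or $(-1,-2)$, which contradicts dominance. Thus $D=0$, and $V$ is thin and special.

It remains to prove that $V$ is anti-special. An element of $\mathcal M$ of least height has no pattern $(1,0)$, so it is anti-dominant. Conversely, let $m\in\mathcal M$ be anti-dominant. Lemma 4 now applies for every $H$. If $F_\xi V_m\ne0$, it gives $d_\xi(m)=1$, so $m$ has pattern $(0,-1)$ at $\xi$. Then $mA_\xi^{-1}\in\mathcal M$ has the forbidden pattern $(-1,-2)$. So all the $x^-_{i,r}$ kill $V_m$. Hence $V=U^+V_m$, and $m$ is the unique $\ell$-weight of least height. ∎

## 4. Snakes

### 4.1. Definitions

We recall the definitions of [MY, §§4–5]. Fix $a\in\mathbb C^*$, and write $Y_{i,k}$, $A_{i,k}$ for $Y_{i,aq^k}$, $A_{i,aq^k}$. Each $\sigma_j$ below is a sign $\pm1$.

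**Type $A_N$.** A *snake* is a sequence of points $(i,k)\in I\times\mathbb Z$ with $i-k$ odd, such that consecutive points $(i,k)$, $(i',k')$ satisfy $k'-k\ge|i'-i|+2$. A path in $\mathscr P_{i,k}$ consists of points $(j,y_j)$, $0\le j\le N+1$, with
$$y_0=k+i,\qquad y_{N+1}=k+N+1-i,\qquad y_j-y_{j-1}=\sigma_j.$$
Its monomial is
$$\prod_{j=1}^N Y_{j,y_j}^{(\sigma_{j+1}-\sigma_j)/2}.\tag{8A}$$

**Type $B_N$, $N\geq 2$.** Here $r_N=1$, and $r_i=2$ for $i<N$. A *snake* is a sequence of points $(i,k)\in I\times\mathbb Z$, with $k$ odd exactly when $i=N$, such that consecutive points satisfy
$$k'-k\ \in\ 2|i'-i|+4-\delta_{iN}-\delta_{i'N}+4\mathbb Z_{\ge0}.$$

Fix $0<\epsilon<\frac12$. Put $g_j=2N-2j-1$ for $0\le j<N$, and $g_N=-\epsilon$. A *half-path* with odd *label* $c$ has ordinates
$$y_0=c+g_0,\qquad y_j-y_{j-1}=2\sigma_j\quad(0<j<N),\qquad y_N-y_{N-1}=(1+\epsilon)\sigma_N.$$
If $c\equiv3\pmod 4$, it lies on the left side, with abscissae $0,2,\dots,2N-2,2N-1$. If $c\equiv1\pmod4$, it lies on the right side, with abscissae $4N-2,4N-4,\dots,2N,2N-1$.

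We call $y_N$ its *end*. The possible ends are the numbers $b\pm\epsilon$ with $b$ odd, and the end determines $y_{N-1}$ and $\sigma_N$. The monomial of the half-path is
$$Y_{N,\,y_{N-1}+\sigma_N}^{-\sigma_N}\ \prod_{j=1}^{N-1}Y_{j,y_j}^{(\sigma_{j+1}-\sigma_j)/2}.\tag{8B}$$

A path in $\mathscr P_{N,k}$ is a half-path with label $k$. For $i<N$, a path in $\mathscr P_{i,k}$ is a pair of half-paths with labels $k+g_i$ and $k-g_i$, of which the first has the smaller end. Its monomial is the product of the two monomials.

These are the corner monomials $\mathsf m(p)$ of [MY]. Away from the ends, a local minimum of the ordinate (an upper corner) contributes $Y$, and a local maximum contributes $Y^{-1}$. An end $b\mp\epsilon$ contributes $Y_{N,b}^{\pm1}$.

In both types, $(p_1,\dots,p_T)$ is *non-overlapping* if, for $s<t$, every point of $p_s$ has smaller ordinate than every point of $p_t$ with the same abscissa.

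### 4.2. Strands

In type B it is simpler to forget how the half-paths are paired. Replace each point of the snake by its label $k$, or by its two labels $k+g_i,\ k-g_i$ in this order. The resulting sequence $c_1,\dots,c_n$ satisfies
$$c_{s+1}-c_s\equiv2\pmod4,\qquad c_s<c_{s+2},\tag{9}$$
and $c_s>c_{s+1}$ exactly when these two labels come from the same point.

To check this, write $c\prec c'$ for $c'-c\in4\mathbb Z_{>0}$. The snake condition reads as follows.

| | $i'<N$ | $i'=N$ |
|---|---|---|
| $i<N$ | $k+g_i\prec k'+g_{i'}$ and $k-g_i\prec k'-g_{i'}$ | $k+g_i\prec k'$ |
| $i=N$ | $k\prec k'-g_{i'}$ | $k-2\prec k'$ |

Within one point the label drops by $2g_i\equiv2\pmod 4$. The table then shows that, from one point to the next, the label rises by an amount $\equiv2\pmod4$. Finally, $c_s<c_{s+2}$ is clear if both steps rise, and otherwise it is an entry of the table.

A *strand* is a path in type A and a half-path in type B. Write $y_j^s$ and $\sigma_j^s$ for the data of the $s$-th strand, and call the index $j$ a *column*. By (9), the strands in type B alternate between the two sides. So a non-overlapping tuple is the same thing as a sequence of strands satisfying
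$$\text{(A)}\quad y_j^s<y_j^{s+1}\ \ (0\le j\le N+1);\qquad\qquad\text{(B)}\quad y_j^s<y_j^{s+2}\ \ (0\le j<N),\quad y_N^s<y_N^{s+1}.\tag{10}$$
We call such a sequence $\omega$ a *configuration*. Let $\mathsf m(\omega)$ be the product of the monomials of its strands.

Call column $N$ in type B *central*, and every other column $j\in I$ *ordinary*. Put $r=1$ in type A and $r=2$ in type B. In type A we regard all strands as lying on the same side. In type B, strands on opposite sides have ordinates differing by $2$ modulo $4$ in every non-central column.

It follows that in a non-central column all ordinates are distinct, and ordinates differing by $2r$ belong to the same side. In particular, the exponents of $\mathsf m(\omega)$ in an ordinary column lie in $\{-1,0,1\}$, and no cancellation occurs there.

### 4.3. Two lemmas

The *flip at $(j,\ell)$* changes only the strand with $y_{j-1}=\ell$. It exchanges $\sigma_j$ and $\sigma_{j+1}$ if $j$ is ordinary, and it changes the sign of $\sigma_N$ if $j$ is central. It leaves column $j-1$ unchanged, so it is its own inverse.

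**Lemma 6.** *Let $\omega$ be a configuration. Suppose that the pattern $(u,u')$ of $\mathsf m(\omega)$ at $(j,aq^\ell)$ has $u>u'$. Then the pattern is $(1,0)$ or $(0,-1)$. The flip at $(j,\ell)$ is defined and yields a configuration, with monomial $\mathsf m(\omega)A_{j,\ell}^{-1}$ or $\mathsf m(\omega)A_{j,\ell}$ respectively.*

*Proof.* **Ordinary $j$.** Either $u=1$ or $u'=-1$. The two cases are mirror images under reversing the ordinates and the order of the strands, so assume $u=1$. Then some strand $s$ has
$$y^s_{j-1}=\ell,\qquad y^s_j=\ell-r,\qquad(\sigma^s_j,\sigma^s_{j+1})=(-,+).$$

Suppose that a strand $t$ has $y^t_j=\ell+r$. It lies on the same side as $s$, and $t>s$. So $y^t_{j-1}>\ell$, which forces $\sigma_j^t=-$. Also $\sigma^t_{j+1}=-$ is impossible:

* If column $j+1$ is not central, it would give $y^t_{j+1}=\ell=y^s_{j+1}$.
* If column $j+1$ is central, strands $s$ and $t$ would have the consecutive possible ends $\ell-1+\epsilon$ and $\ell+1-\epsilon$. But $t\ge s+2$, so strand $s+1$ must end between them.

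Thus $(\sigma_j^t,\sigma^t_{j+1})=(-,+)$ and $u'=1$, contrary to $u>u'$.

So the ordinate $\ell+r$ is vacant in column $j$, and $u'=0$. The flip moves $y_j^s$ to this ordinate, which is the next possible one on its side. If column $j+1$ is central, the flip also moves the end from $\ell-1+\epsilon$ to the next possible end, $\ell+1-\epsilon$. This is vacant too, since a strand ending there has $y_{N-1}=\ell+2$. Nothing else moves, so (10) is preserved.

By (8A) and (8B), the flip has three effects on the monomial. It replaces $Y_{j,\ell-r}$ by $Y^{-1}_{j,\ell+r}$. It adds a factor $Y_{j',\ell}$ for each ordinary $j'=j\pm1$. If column $j+1$ is central, it replaces $Y_{N,\ell-1}^{-1}$ by $Y_{N,\ell+1}$. The total factor is $A_{j,\ell}^{-1}$.

**Central $j=N$.** Here $\ell$ is even. Let $e(y)=1$ if $y$ is the end of a strand, and $e(y)=0$ otherwise. The exponent of $Y_{N,b}$ is $e(b-\epsilon)-e(b+\epsilon)$. Therefore
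$$u-u'=\bigl[e(\ell-1-\epsilon)+e(\ell+1+\epsilon)\bigr]-\bigl[e(\ell-1+\epsilon)+e(\ell+1-\epsilon)\bigr].$$
The first bracket counts the strands with $y_{N-1}=\ell$, so it is at most $1$. Hence, among these four consecutive possible ends, one outer position is occupied and the other three are vacant.

So the pattern is $(1,0)$ or $(0,-1)$. The flip moves that end to the other outer position, which preserves (10). Changing $\sigma_N$ from $-$ to $+$ multiplies (8B) by $Y_{N,\ell-1}^{-1}Y_{N,\ell+1}^{-1}Y_{N-1,\ell}=A_{N,\ell}^{-1}$, and the reverse change multiplies it by $A_{N,\ell}$. ∎

**Lemma 7.** *Exactly one configuration has a dominant monomial, and that monomial is $m_+$.*

*Proof.* There is no cancellation in ordinary columns. So if $\mathsf m(\omega)$ is dominant, the signs along every strand are weakly increasing.

**Type A.** This forces $y_j^t=k_t+|j-i_t|$. These paths have monomials $Y_{i_t,k_t}$. They satisfy (10) by the snake condition and the triangle inequality.

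**Type B, uniqueness.** A half-path with a given label and weakly increasing signs is determined by its end. So it suffices to show, with $c_0=-\infty$, that dominance forces
$$y_N^s=\max(c_s-\epsilon,\ c_{s-1}+\epsilon).$$
In any configuration $y_N^s\ge c_s-\epsilon$, with equality when all signs of strand $s$ are $-$. For $s>1$ we also have $y_N^s>y_N^{s-1}\ge c_{s-1}-\epsilon$, and hence $y_N^s\ge c_{s-1}+\epsilon$. It remains to see that one of these two bounds is attained.

If $\sigma_N^s=-$, then all signs of strand $s$ are $-$, and $y_N^s=c_s-\epsilon$. If $\sigma_N^s=+$, write $y_N^s=b+\epsilon$. The factor $Y_{N,b}^{-1}$ must be cancelled by a strand ending at $b-\epsilon$. By (10) this is strand $s-1$. Its last sign is $-$, so all its signs are, and $b=c_{s-1}$.

**Type B, existence.** Put
$$y_j^s=\max(c_s+g_j,\ c_{s-1}-g_j),\qquad0\le j\le N.$$
If $c_{s-1}<c_s$, this is the half-path with all signs $-$, and its monomial is $Y_{N,c_s}$. Otherwise $(c_{s-1},c_s)=(k+g_i,k-g_i)$ for a point $(i,k)$ of the snake. Then $y_j^s=k+|g_j-g_i|$, which is a half-path with label $c_s$ and monomial $Y_{i,k}Y_{N,c_{s-1}}^{-1}$. The product of all these monomials is $m_+$.

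The inequalities (10) follow from (9). Indeed, $y_j^s<y_j^{s+2}$ because $c_s<c_{s+2}$ and $c_{s-1}<c_{s+1}$. Also $y_N^s<y_N^{s+1}$, because $c_s-\epsilon<c_s+\epsilon$ and $c_{s-1}+\epsilon<c_{s+1}-\epsilon$. ∎

### 4.4. Proof of Theorem 1

Let $\mathcal M$ be the finite set of monomials of configurations. It is flip-closed by Lemma 6, and its only dominant element is $m_+$ by Lemma 7. So Theorem 2 applies. It remains only to show that each $m\in\mathcal M$ comes from a single configuration.

We use descending induction on the height of $m$. For dominant $m$ the claim is Lemma 7. Otherwise $m$ has pattern $(0,-1)$ at some $\xi$. By Lemma 6, the flip at $\xi$ maps the configurations with monomial $m$ to configurations with monomial $mA_\xi$. The flip is injective, and by induction there is only one of the latter. ∎

## 5. The Mukhin–Young criterion

This section is not needed for Theorem 1. Let $\beta_i$ be the homomorphism that sets $Y_{j,a}=1$ for all $j\ne i$, and let $\mathcal Q_i$ be the group generated by the $A_{i,a}$, $a\in\mathbb C^*$.

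**Corollary 8.** *Let $\mathfrak g$ be of any type, and let $\mathcal M$ be a finite set of monomials with exactly one dominant element $m_+$. Suppose that, for all $m\in\mathcal M$ and $i\in I$, the sum $\sum_{n\in\mathcal M\cap m\mathcal Q_i}\beta_i(n)$ is the $q$-character of a finite-dimensional $U_{q_i}(\widehat{\mathfrak{sl}}_2)$-module. Then the conclusions of Theorem 2 hold.*

Theorem 3.4 of [MY] makes two further assumptions. One is that these $U_{q_i}(\widehat{\mathfrak{sl}}_2)$-modules are simple. The other is its hypothesis (ii): if $m\in\mathcal M$ and $mA_\xi^{-1}\notin\mathcal M$, then $mA_\xi^{-1}A_\eta\notin\mathcal M$ for all $\eta\neq\xi$. In the remark following their proof, Mukhin and Young suspect that both can be removed.

*Proof.* We use the classification of Chari and Pressley [CP1]; see [FR] for the $q$-characters. The $q$-character of a simple $U_{q_i}(\widehat{\mathfrak{sl}}_2)$-module is a product of polynomials $\beta_i(W_1)$ as in (7), one for each of a family of strings $\{Y_1,\dots,Y_k\}$. For any two of these strings, either one contains the other or their union is not a string.

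The monomials $\beta_i(A_{i,a})$ are multiplicatively independent, so $\beta_i$ is injective on $m\mathcal Q_i$. Hence every composition factor of the module in the hypothesis is thin.

In such a factor no string contains another. Indeed, if the smaller ends at $Y_t$ and the larger at $Y_k$, then the term $A_k^{-1}\cdots A_t^{-1}$ arises in two ways in the product. So the strings are exactly the maximal runs of $1$'s in the highest monomial. The monomials of the factor are therefore the combinations of block states in the proof of Lemma 5, and these form a flip-closed set.

By the injectivity of $\beta_i$ on each coset, $\mathcal M$ is flip-closed, and Theorem 2 applies. ∎
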